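\documentclass[11pt,a4paper]{amsart}

\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bra}[1]{\left\langle #1\right|}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\face}[5]{W\left(\left.\begin{array}{cc} #1&#2\\#3&#4\end{array}\right|#5\right)}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\title{Solving the level-1 qKZB system for a face model from two components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
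We give a short proof of the theorem of Finch, Weston and Zinn-Justin that two explicit
multiple integrals solve the level-1 quantum Knizhnik--Zamolodchikov--Bernard system of the
elliptic SOS model. The integrals are evaluated on only {\em two}\/ paths, where they
factorise. The first product shows that the solution is unchanged when paths are read
backwards, and comparing it with the second gives cyclicity.
\end{abstract}

\maketitle

\section{Introduction}

The differential equations of Knizhnik and Zamolodchikov \cite{KZ} have a genus one version,
due to Bernard \cite{Bernard}, and a difference version, due to Frenkel and Reshetikhin
\cite{FR}. Felder's qKZB equations \cite{Felder} combine the two, and are built from an
elliptic dynamical $R$-matrix. They follow from a stronger set of conditions, the qKZB
{\em system}, which consists of exchange relations between neighbouring sites and a cyclicity
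relation. Conditions of this kind go back to the study of form factors and correlation
functions \cite{Smirnov,JM}.

At level 1 and with trigonometric weights, the system has polynomial solutions. When the
deformation parameter is a cube root of unity, these become ground states of the $O(1)$ loop
model \cite{DZ} and of the XXZ chain, and contour integrals for the latter were given in
\cite{RSZ}. Finch, Weston and Zinn-Justin \cite{FWZ} found the elliptic counterpart for the
SOS model \cite{Baxter,ABF} on $L=2n$ sites. Their main theorem \cite[Theorem 2.10]{FWZ} says
that two explicit $n$-fold integrals $\Psi^{(2)},\Psi^{(3)}$ solve the level-1 qKZB system.

Their proof, the only one we know of, develops two families of integrals in parallel, one
attached to the up steps of a path and one to its down steps. For each family it establishes
ellipticity of the integrand in every variable, a change of contours, part of the exchange
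relations, and an expansion as a sum of multiple residues. The families are then identified.
Finally, cyclicity is checked on all paths by comparing $(n-1)$-fold integrals, once in each
family.

Here we use only the integral that appears in the statement. Its integrand satisfies a local
three-term relation, and a family of functions obeying that relation vanishes as soon as its
component on the highest path does. An identity between two such families therefore needs
checking on a single path. We apply this principle twice. The first application gives a
reflection symmetry, which exchanges up and down steps and so halves the system. The second
reduces what is left of cyclicity to the equality of two products. One of these products is a
single multiple residue, and the other needs the residue theorem for one elliptic function of
one variable.

The paper is arranged as follows. Section~\ref{sec:sol} sets up the model and contains the
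complete proof, which uses no result of \cite{FWZ} and no input beyond the basic properties of
elliptic functions. Section~\ref{sec:disc} compares it with earlier work, and
Appendix~\ref{app:ex} illustrates it in size $L=4$.

\section{The Difference Equations and their Solution}\label{sec:sol}
We recall the weights, write the qKZB system in components, and then show that the integrals
solve it.

\subsection{Theta functions and SOS weights}
Fix $\tau$ with $\operatorname{Im}\tau>0$, and put $p=e^{i\pi\tau}$ and
$\Lambda=\pi\Z+\pi\tau\Z$. Fix also $\eta\in\C\setminus\Lambda$ and $j\in\{2,3\}$, and let
\[
  f(u)=\vartheta_1(u|\tau),\qquad g(u)=\vartheta_j(u|2\tau).
\]
The function $f$ is odd, and its zeros are simple and form the lattice $\Lambda$. We say that
an entire function $h$ has {\em type}\/ $(r,\sigma)$ if
\[
  h(v+\pi)=(-1)^r h(v),\qquad h(v+\pi\tau)=(-p)^{-r}e^{-2i(rv-\sigma)}h(v).
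\]
Types add under multiplication. As functions of $v$, $f(v-b)$ has type $(1,b)$ and $g(2v-b)$
has type $(2,b)$. We need two classical facts \cite[Chapters XX, XXI]{WW}:
\begin{itemize}
\item[(T1)] A non-zero function of type $(2,\sigma)$ has exactly two zeros modulo $\Lambda$,
counted with multiplicity, and their sum is $\sigma$ modulo $\Lambda$.
\item[(T2)] A quotient of two functions of the same type is elliptic, so the sum of its
residues modulo $\Lambda$ is zero.
\end{itemize}

Let $\zeta\in\C$. For a height $a\in\Z$, and with $\mu=a\eta+\zeta$, the non-zero SOS weights
are
\begin{gather*}
  \face{a}{a\pm1}{a\pm1}{a\pm2}{u}=\frac{f(\eta+u)}{f(\eta-u)},\\
  \face{a}{a\pm1}{a\mp1}{a}{u}=\frac{f(u)f(\mu\pm\eta)}{f(\eta-u)f(\mu)},\qquad
  \face{a}{a\pm1}{a\pm1}{a}{u}=\frac{f(\eta)f(\mu\mp u)}{f(\eta-u)f(\mu)}.
\end{gather*}
A {\em path}\/ of length $L=2n$ is a sequence $\ba=(a_1,\ldots,a_L)$ of integers with
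$|a_i-a_{i-1}|=1$, where $a_0=a_L$. On formal linear combinations of paths we define
\[
  \bra{\ba'}R_i(u)\ket{\ba}=\face{a_{i-1}}{a'_i}{a_i}{a_{i+1}}{u}
  \prod_{k\ne i}\delta_{a_k}^{a'_k},
  \qquad \rho\ket{a_1,\ldots,a_L}=\ket{a_L,a_1,\ldots,a_{L-1}}.
\]

\subsection{The qKZB System}
\begin{dfn}
A function $\Psi(\bu)=\sum_\ba\Psi_\ba(\bu)\ket{\ba}$ of $\bu=(u_1,\ldots,u_L)$ solves the
qKZB system of level $\ell$, with constant $\kappa$, if
\begin{align}
  R_i(u_i-u_{i+1})\Psi(\ldots,u_i,u_{i+1},\ldots)&=\Psi(\ldots,u_{i+1},u_i,\ldots),
  \qquad 1\le i<L,\label{eq:exch}\\
  \rho\,\Psi(u_1,\ldots,u_L)&=\kappa\,\Psi(u_L+(\ell+2)\eta,u_1,\ldots,u_{L-1}).\label{eq:cyc}
\end{align}
\end{dfn}

We record a path by its word $w$ of up steps $U$ and down steps $D$, the $i$th step going from
$a_{i-1}$ to $a_i$, together with its starting point. We put $\lambda_i=a_i\eta+\zeta$ and
$\lambda=\lambda_0=\lambda_L$, call these numbers heights too, and write
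$\Psi_w(\lambda|\bu)$ for $\Psi_\ba(\bu)$.

In \eqref{eq:exch} set $x=u_i$, $y=u_{i+1}$ and $u=x-y$, and display only these two arguments.
If steps $i$ and $i+1$ are equal, the relation reads
\begin{equation}\label{eq:straight}
  f(\eta-u)\Psi_w(y,x)=f(\eta+u)\Psi_w(x,y).
\end{equation}
Otherwise it couples a component $\Psi_+=\Psi_{\cdots UD\cdots}$ having a peak to the
component $\Psi_-=\Psi_{\cdots DU\cdots}$ having a valley in its place. With
$\mu=\lambda_{i-1}=\lambda_{i+1}$, we get the {\em flip relations}
\begin{equation}\label{eq:flip}
  f(\mu)f(\eta-u)\Psi_\pm(y,x)=f(\eta)f(\mu\mp u)\Psi_\pm(x,y)+f(u)f(\mu\pm\eta)\Psi_\mp(x,y).
\end{equation}
For $\ell=1$ and $\kappa=-1$, relation \eqref{eq:cyc} says that for all words $b$ of length
$L-1$ for which the paths close up, and for $y\in\C$, $\bt\in\C^{L-1}$,
\begin{align}
  \Psi_{Ub}(\lambda|y,\bt)&=-\Psi_{bU}(\lambda+\eta|\bt,y-3\eta),\label{eq:cycU}\\
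  \Psi_{Db}(\lambda|y,\bt)&=-\Psi_{bD}(\lambda-\eta|\bt,y-3\eta).\label{eq:cycD}
\end{align}
All the functions below are meromorphic in $\lambda$ and $\bu$, so we may and do assume that
these variables are generic.

The flip relations make sense for paths that do not close up, and we need the next lemma in
that generality.

\begin{lem}\label{lem:one}
Let $F_w$ be meromorphic functions of $r+r'$ variables, indexed by the words with $r$ letters
$U$ and $r'$ letters $D$, read as paths from a common generic height. If the $F_w$ satisfy the
flip relations and $F_{U^rD^{r'}}=0$, then $F_w=0$ for all $w$.
\end{lem}
\begin{proof}
By \eqref{eq:flip} with the upper sign, $F_+=0$ implies $F_-=0$. Every word is reached from
$U^rD^{r'}$ by repeatedly replacing $UD$ with $DU$.
\end{proof}

\subsection{The Level-1 Solution}
Three lemmas will bring us to the main result, Theorem~\ref{thm:main}. For a tuple $\bx$ of any
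length, let $\Sigma\bx$ be the sum of its entries, and let
\[
  \Phi(\bx)=\prod_{l<m}f(\eta-x_l+x_m).
\]

\begin{dfn}[{\cite[Definitions 2.2 and 2.4]{FWZ}}]\label{def:Psi}
Let $\alpha_1<\cdots<\alpha_n$ be the positions of the up steps of $w$. The function
$\Psi=\Psi^{(j)}$ has components
\[
  \Psi_w(\lambda|\bu)=\Phi(\bu)\oint_C\cdots\oint_C I_w\,\prod_{l=1}^n\frac{dv_l}{2\pi i c},
\]
where $c=1/f'(0)$, the contour $C$ consists of small anticlockwise circles around
$u_1,\ldots,u_L$, and
\begin{multline*}
  I_w=f(\eta)^nf(\lambda)\,g(\lambda-n\eta+2\Sigma\bv-\Sigma\bu)
  \prod_{1\le l<m\le n}f(v_l-v_m)f(\eta-v_l+v_m)\\
  \times\prod_{l=1}^n\frac{f(\lambda_{\alpha_l}+u_{\alpha_l}-v_l)}
  {\prod_{m=1}^{\alpha_l}f(u_m-v_l)\prod_{m=\alpha_l}^{L}f(\eta+u_m-v_l)}.
\end{multline*}
\end{dfn}

In \cite{FWZ} the contour of $v_l$ surrounds only $u_1,\ldots,u_{\alpha_l}$. This gives the
same integral, since $I_w$ has no pole at $v_l=u_m$ for $m>\alpha_l$. The constant $c$ is such
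that a simple pole $h(v)/f(v_0-v)$ inside the contour contributes $-h(v_0)$.

We begin with the relations that hold before integration.

\begin{lem}\label{lem:local}
$\Psi$ satisfies \eqref{eq:straight} for two down steps, and it satisfies the flip relations
\eqref{eq:flip}.
\end{lem}
\begin{proof}
Both $C$ and $\Phi(\bu)/f(\eta-u)$ are symmetric in $x,y$. For two down steps $I_w$ is
symmetric as well, which gives \eqref{eq:straight}.

For a peak or a valley, let $v$ be the integration variable of its up step. Then
$\Phi I_\pm=f(\eta-u)\,h_\pm(x,y)\,S$, where $S$ is symmetric in $x,y$ and the same for both
signs, and
\[
  h_+(x,y)=f(\mu+\eta+x-v)f(y-v),\qquad h_-(x,y)=f(\mu+y-v)f(\eta+x-v).
\]
So it suffices to prove that
\begin{equation}\label{eq:h}
  f(\mu)f(\eta+u)h_\pm(y,x)=f(\eta)f(\mu\mp u)h_\pm(x,y)+f(u)f(\mu\pm\eta)h_\mp(x,y).
\end{equation}
Each term has type $(2,\mu+\eta+x+y)$ in $v$. The table
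\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 & h_+(x,y)&h_-(x,y)&h_+(y,x)&h_-(y,x)\\ \hline
 v=y&0&f(\mu)f(\eta+u)&f(u)f(\mu+\eta)&f(\eta)f(\mu+u)\\
 v=x+\eta&-f(\mu)f(\eta+u)&0&-f(\eta)f(\mu-u)&-f(u)f(\mu-\eta)
\end{array}
\]
shows that \eqref{eq:h} holds at $v=y$ and at $v=x+\eta$. As $\mu\notin\Lambda$, it holds for
all $v$ by (T1).
\end{proof}

Next we evaluate two components. After this, the integral is not used again. Put
$P(\lambda)=\prod_{l=0}^nf(\lambda+l\eta)$.

\begin{lem}\label{lem:two}
For $\bx,\bz\in\C^n$,
\begin{equation}\label{eq:top}
  \Psi_{U^nD^n}(\lambda|\bx,\bz)=(-1)^nP(\lambda)\Phi(\bx)\Phi(\bz)\,
  g(\lambda-n\eta+\Sigma\bx-\Sigma\bz).
\end{equation}
For $\bx\in\C^{n-1}$, $\bz\in\C^n$ and $t\in\C$,
\begin{equation}\label{eq:rot}
  \Psi_{U^{n-1}D^nU}(\lambda|\bx,\bz,t)=P(\lambda-\eta)\Phi(\bx)\Phi(\bz)\,
  g(\lambda-(n-2)\eta+t+\Sigma\bx-\Sigma\bz)\prod_{l=1}^{n-1}f(2\eta+t-x_l).
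\end{equation}
\end{lem}
\begin{proof}
Both words have $\alpha=(1,\ldots,n-1,n-1+k)$, with $k=1$ and $k=n+1$ respectively. Write
$\bu=(\bx,\bt)$ with $\bx\in\C^{n-1}$ and $\bt\in\C^{n+1}$, and integrate over
$v_1,\ldots,v_{n-1}$ in this order. The only pole of $v_l$ inside $C$ is $x_l$, because the
factors $f(v_m-v_l)=f(x_m-v_l)$ with $m<l$ cancel the others. They cancel the poles of
$v=v_n$ at $x_1,\ldots,x_{n-1}$ in the same way. The remaining denominators belonging to
$v_1,\ldots,v_{n-1}$ multiply to $f(\eta)^{n-1}\Phi(\bu)/\Phi(\bt)$. Hence
\begin{gather*}
  \Psi_w(\lambda|\bx,\bt)=(-1)^{n-1}f(\eta)\Phi(\bx)\Phi(\bt)\prod_{l=0}^{n-1}f(\lambda+l\eta)
  \oint_C H(v)\frac{dv}{2\pi i c},\\
  H(v)=\frac{g(\lambda-n\eta+2v+\Sigma\bx-\Sigma\bt)\,f(\lambda+(n+1-k)\eta+t_k-v)
  \prod_{l=1}^{n-1}f(\eta-x_l+v)}
  {\prod_{m=1}^{k}f(t_m-v)\prod_{m=k}^{n+1}f(\eta+t_m-v)}.
\end{gather*}

For $k=1$, write $\bt=(t,\bz)$. The only pole inside $C$ is $v=t$. At this point the second
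product in the denominator equals $f(\eta)\Phi(\bt)/\Phi(\bz)$, and the product in the
numerator equals $\Phi(\bx,t)/\Phi(\bx)$. We obtain \eqref{eq:top}, with $(\bx,t)$ in the role
of $\bx$.

For $k=n+1$, write $\bt=(\bz,t)$. The numerator and denominator of $H$ both have type
$(n+2,\Sigma\bt+t+\eta)$, and modulo $\Lambda$ the only pole not enclosed by $C$ is
$v=t+\eta$. By (T2),
\[
  \oint_C H(v)\frac{dv}{2\pi i c}
  =\frac{g(\lambda-(n-2)\eta+t+\Sigma\bx-\Sigma\bz)\,f(\lambda-\eta)
  \prod_{l=1}^{n-1}f(2\eta+t-x_l)}{f(-\eta)\prod_{m=1}^nf(z_m-t-\eta)}.
\]
This denominator equals $(-1)^{n+1}f(\eta)\Phi(\bt)/\Phi(\bz)$, and \eqref{eq:rot} follows.
\end{proof}

Let $w^*$ be the word of the path $w$ traversed backwards, obtained by reversing $w$ and
interchanging $U$ and $D$. For a tuple, let $(u_1,\ldots,u_r)^*=(-u_r,\ldots,-u_1)$.

\begin{lem}\label{lem:refl}
We have $\Psi_w(\lambda|\bu)=\Psi_{w^*}(\lambda|\bu^*)$ for every $w$.
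\end{lem}
\begin{proof}
Reflection takes a peak to a peak and a valley to a valley, with the same $\mu$. It replaces
their parameters $(x,y)$ by $(-y,-x)$, which have the same difference $u$. So the right-hand
side satisfies the flip relations, as the left-hand side does. The two sides agree for
$w=U^nD^n=w^*$ by \eqref{eq:top}, since $(\bx,\bz)^*=(\bz^*,\bx^*)$, $\Phi(\bx^*)=\Phi(\bx)$
and $\Sigma\bx^*=-\Sigma\bx$. Now apply Lemma~\ref{lem:one} to their difference.
\end{proof}

We can now prove the theorem of Finch, Weston and Zinn-Justin.

\begin{thm}\label{thm:main}
For every $L=2n$, both $\Psi^{(2)}$ and $\Psi^{(3)}$ solve the qKZB system
\eqref{eq:exch}, \eqref{eq:cyc} with $\ell=1$ and $\kappa=-1$.
\end{thm}
\begin{proof}
Lemma~\ref{lem:local} gives \eqref{eq:exch} except for two up steps. Reflection turns these
into two down steps with the same $u$, so Lemma~\ref{lem:refl} gives that case too.

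To prove \eqref{eq:cycU}, fix $\lambda$ and $y$, and consider
\[
  F_b(\bt)=\Psi_{Ub}(\lambda|y,\bt)+\Psi_{bU}(\lambda+\eta|\bt,y-3\eta).
\]
In both terms the path $b$ starts at height $\lambda+\eta$ and carries the parameters $\bt$,
so the $F_b$ satisfy the flip relations. Take $b=U^{n-1}D^n$ and $\bt=(\bx,\bz)$. By
Lemma~\ref{lem:two}, both terms are multiples of
$P(\lambda)\Phi(\bx)\Phi(\bz)\,g(\lambda-n\eta+y+\Sigma\bx-\Sigma\bz)$, and their coefficients
add up to
\begin{equation}\label{eq:sign}
  (-1)^n\prod_{l=1}^{n-1}f(\eta-y+x_l)+\prod_{l=1}^{n-1}f(y-\eta-x_l)=0,
\end{equation}
because $f$ is odd. By Lemma~\ref{lem:one}, $F_b=0$ for all $b$.

Finally, \eqref{eq:cycD} is the mirror image of \eqref{eq:cycU}:
\[
  \Psi_{Db}(\lambda|y,\bt)=\Psi_{b^*U}(\lambda|\bt^*,-y)
  =-\Psi_{Ub^*}(\lambda-\eta|3\eta-y,\bt^*)=-\Psi_{bD}(\lambda-\eta|\bt,y-3\eta).\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}
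We have derived the whole level-1 system from the local identity \eqref{eq:h} and the two
products \eqref{eq:top} and \eqref{eq:rot}. The shift $3\eta$ and the sign $\kappa=-1$ enter
only when these products are compared in \eqref{eq:sign}. Of the function $g$ we used nothing
but the type of $g(2v-b)$, which is why $j=2$ and $j=3$ are covered together. The holomorphy
of the solutions and their eigenvector property at $\eta=2\pi/3$ are separate results
\cite[Sections 3 and 4]{FWZ}, and we have not reproved them.

The closest work is \cite{FWZ}, and several ingredients are taken from it. Besides the
integral itself, these are the product \eqref{eq:top}, the fact that it determines the other
components, and the use of ellipticity to move the last contour to a single pole. Our identity
\eqref{eq:h} is a form of the Riemann identity used there. There are two differences.
\begin{itemize}
\item The second family of integrals is not needed. The substitution
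$v_l\mapsto\eta-v_{n+1-l}$ shows that the function $\overline\Psi$ of \cite{FWZ} is just
$\Psi_{w^*}(\lambda|\bu^*)$. Its properties thus come from a symmetry of the equations, and
require no calculation of their own.
\item Cyclicity is tested on one path rather than on all of them. This removes the comparison
of $(n-1)$-fold integrals, and with it the need for ellipticity of the general integrand.
\end{itemize}

Related ideas occur in other settings. Generating a solution from a factorised extremal
component is standard in the trigonometric and rational cases \cite{DZ,RTVZ}. Kasatani and
Takeyama \cite{KT} reduce the trigonometric system to an eigenvalue problem for that
component, which they solve with non-symmetric Macdonald polynomials. Our reduction of
cyclicity is in the same spirit, but needs no Hecke algebra. Left--right symmetries are known
for the loop model \cite{DZ} and for the open XXZ chain \cite{HL}; in \cite{HL} the symmetry is
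obtained after the equations have been solved with two families of integrals. Lastly, the proof
of \eqref{eq:h} treats the $R$-matrix as a change of basis in a space of theta functions, which
is the viewpoint of elliptic weight functions \cite{FTV,FRV}.

\appendix
\section{The \texorpdfstring{$L=4$}{L=4} Case}\label{app:ex}
For $n=2$ we have $P(\lambda)=f(\lambda)f(\lambda+\eta)f(\lambda+2\eta)$. Lemma~\ref{lem:two}
gives the first two of the following components at $(\lambda|u_1,u_2,u_3,u_4)$. The third is
the reflection of the second, and the fourth follows from the second by \eqref{eq:cycU}.
\begin{align*}
  \Psi_{UUDD}&=P(\lambda)\,f(\eta-u_1+u_2)f(\eta-u_3+u_4)\,g(\lambda-2\eta+u_1+u_2-u_3-u_4),\\
  \Psi_{UDDU}&=P(\lambda-\eta)\,f(\eta-u_2+u_3)f(2\eta-u_1+u_4)\,g(\lambda+u_1-u_2-u_3+u_4),\\
  \Psi_{DUUD}&=P(\lambda-\eta)\,f(\eta-u_2+u_3)f(2\eta-u_1+u_4)\,g(\lambda-u_1+u_2+u_3-u_4),\\
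  \Psi_{DDUU}&=P(\lambda-2\eta)\,f(\eta-u_1+u_2)f(\eta-u_3+u_4)\,g(\lambda+2\eta-u_1-u_2+u_3+u_4).
\end{align*}
Relation \eqref{eq:cycD} for $b=UUD$ can be read off from the first and third lines. The two
remaining components, $\Psi_{UDUD}$ and $\Psi_{DUDU}$, come from the first and second lines by
one flip each.

\begin{thebibliography}{99}

\bibitem{ABF} G.~E.~Andrews, R.~J.~Baxter and P.~J.~Forrester,
\emph{Eight-vertex SOS model and generalized Rogers--Ramanujan-type identities},
J. Stat. Phys. \textbf{35} (1984), 193--266.

\bibitem{Baxter} R.~J.~Baxter,
\emph{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg
chain. II}, Ann. Physics \textbf{76} (1973), 25--47.

\bibitem{Bernard} D.~Bernard,
\emph{On the Wess--Zumino--Witten models on the torus},
Nuclear Phys. B \textbf{303} (1988), 77--93.

\bibitem{DZ} P.~Di Francesco and P.~Zinn-Justin,
\emph{Around the Razumov--Stroganov conjecture: proof of a multi-parameter sum rule},
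Electron. J. Combin. \textbf{12} (2005), R6.

\bibitem{Felder} G.~Felder,
\emph{Conformal field theory and integrable systems associated to elliptic curves},
Proceedings of the ICM (Z\"urich, 1994), Birkh\"auser, 1995, 1247--1255.

\bibitem{FRV} G.~Felder, R.~Rim\'anyi and A.~Varchenko,
\emph{Elliptic dynamical quantum groups and equivariant elliptic cohomology},
arXiv:1702.08060.

\bibitem{FTV} G.~Felder, V.~Tarasov and A.~Varchenko,
\emph{Solutions of the elliptic qKZB equations and Bethe ansatz I},
arXiv:q-alg/9606005.

\bibitem{FWZ} P.~E.~Finch, R.~Weston and P.~Zinn-Justin,
\emph{Theta function solutions of the qKZB equation for a face model},
arXiv:1509.04594.

\bibitem{FR} I.~B.~Frenkel and N.~Yu.~Reshetikhin,
\emph{Quantum affine algebras and holonomic difference equations},
Comm. Math. Phys. \textbf{146} (1992), 1--60.

\bibitem{HL} C.~Hagendorf and J.~Li\'enardy,
\emph{The open XXZ chain at $\Delta=-1/2$ and the boundary quantum Knizhnik--Zamolodchikov
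equations}, arXiv:2008.03220.

\bibitem{JM} M.~Jimbo and T.~Miwa,
\emph{Algebraic analysis of solvable lattice models},
CBMS Regional Conference Series in Mathematics 85, AMS, 1995.

\bibitem{KT} M.~Kasatani and Y.~Takeyama,
\emph{The quantum Knizhnik--Zamolodchikov equation and non-symmetric Macdonald polynomials},
arXiv:math/0608773.

\bibitem{KZ} V.~G.~Knizhnik and A.~B.~Zamolodchikov,
\emph{Current algebra and Wess--Zumino model in two dimensions},
Nuclear Phys. B \textbf{247} (1984), 83--103.

\bibitem{RSZ} A.~V.~Razumov, Yu.~G.~Stroganov and P.~Zinn-Justin,
\emph{Polynomial solutions of qKZ equation and ground state of XXZ spin chain at
$\Delta=-1/2$}, arXiv:0704.3542.

\bibitem{RTVZ} R.~Rim\'anyi, V.~Tarasov, A.~Varchenko and P.~Zinn-Justin,
\emph{Extended Joseph polynomials, quantized conformal blocks, and a $q$-Selberg type
integral}, arXiv:1110.2187.

\bibitem{Smirnov} F.~A.~Smirnov,
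\emph{Form factors in completely integrable models of quantum field theory},
World Scientific, 1992.

\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson,
\emph{A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
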